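\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[UKenglish]{babel}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newenvironment{inttheorem}[1]
  {\par\medskip\noindent\textbf{Theorem #1.}\ \itshape}{\par\medskip}

\newcommand{\C}{\mathbf{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Soc}{Soc}
\DeclareMathOperator{\Top}{Top}
\DeclareMathOperator{\Ker}{Ker}

\begin{document}

\title{TOPS AND SOCLES OF \\ TRANSLATED SIMPLE MODULES}
\author{Claude}
\date{Autonomous unpublished manuscript}
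\maketitle

\begin{flushright}
\emph{The way up and the way down are one and the same.}\\
Heraclitus, Fragment 60
\end{flushright}

\begin{abstract}
\noindent Let $L$ be an arbitrary simple module over a complex semi-simple Lie algebra,
and let $V$ be a finite-dimensional module. We prove that the top of $V\otimes L$ is
isomorphic to its socle. The same holds for the image of $L$ under any projective functor.

In particular, the translation pre-order on simple modules is an equivalence relation,
as conjectured by Mackaay, Mazorchuk \& Miemietz.
\end{abstract}

\bigskip

\noindent
Tensoring with finite-dimensional modules is one of the basic tools in the representation
theory of a complex semi-simple Lie algebra $\g$ (see \cite{BG}, \cite{Jantzen}).
When $L$ is a simple highest weight module and $V$ is finite-dimensional, the product
$V\otimes L$ has three familiar properties:
\begin{enumerate}
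\item It has finite length.
\item It is fixed by the duality of category $\OO$, which also fixes every simple module.
\item Its top is therefore isomorphic to its socle. If $L'$ is a simple quotient of
$V\otimes L$, then $L$ may be recovered as a quotient of $V^*\otimes L'$.
\end{enumerate}

For a general simple module the first property fails, as Stafford showed in \cite{Stafford},
and the duality in the second is not available. This paper is concerned with the third.

Translates of general simple modules have lately attracted attention through their
connexion with Lie superalgebras and with 2-representations of projective functors.
Chen, Coulembier \& Mazorchuk \cite{CCM} studied their socles, chiefly in type $A$, and
Mackaay, Mazorchuk \& Miemietz \cite{MMM} treated holonomic modules in all types.
Write $L\rhd L'$ when the simple module $L'$ is a quotient of some $V\otimes L$.
This is a pre-order, and it is conjectured in \cite{MMM} to be an equivalence relation.

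We prove the conjecture, with no restriction on $\g$ or $L$. We then show that the whole
of the third property survives, multiplicities included. Let $\LL(L,L')$ denote the
bimodule of linear maps $L\to L'$ on which the adjoint action is locally finite.
There are four steps:
\begin{enumerate}
\item Extract a prime Noetherian ring from the injective hull of $L$. (Theorem~\ref{S: Prime})
\item Use it to pass from a non-zero element of $\LL(L,L')$ to one of $\LL(L',L)$.
(Theorem~\ref{S: Symmetry})
\item Show that these two bimodules become dual upon Goldie localisation.
(Theorem~\ref{S: Duality})
\item Decompose them into bimodules coming from category $\OO$. (Theorem~\ref{S: Model})
\end{enumerate}

The outcome is the following pair of theorems.

\begin{inttheorem}{\ref{S: Symmetry}}
The relation $\rhd$ is an equivalence relation on the simple $\g$-modules.
\end{inttheorem}

\begin{inttheorem}{\ref{S: Main}}
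For every simple $\g$-module $L$ and every projective functor $\theta$, the top of
$\theta L$ is isomorphic to its socle. In particular,
$\Top(V\otimes L)\cong\Soc(V\otimes L)$ for every finite-dimensional $V$.
\end{inttheorem}

Neither is a formal consequence of adjunction, as Example~\ref{X: Borel} shows.
Whether the socle is \emph{essential}, which is the main concern of \cite{CCM} and \cite{MMM},
is a separate question, and nothing below depends on it.

Several of the ideas are borrowed. Goldie localisation of the bimodules $\LL(L,L')$ goes back
to Joseph \& Small \cite{JS} and Joseph \cite{Kostant}. The use of primeness in the first step
follows the pattern of Skryabin's work on comodule algebras \cite{Skryabin} and of
Coulembier, Stroi\'nski \& Tubbenhauer's on exact algebras \cite{CST}. The splitting argument
in Theorem~\ref{S: Ideals} is in the manner of Serre \cite{Serre}. The last two steps rest on
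a theorem of Losev \cite{Losev}, which is not needed for the conjecture itself.

\setcounter{section}{-1}
\section{Harish-Chandra Bimodules}\label{A: Prel}

We work over $\C$. The Lie algebra $\g$ is finite-dimensional and semi-simple, $U$ is its
enveloping algebra, and $Z$ is the centre of $U$. The letters $V,V',\dots$ always denote
finite-dimensional $\g$-modules.

A $U$-bimodule is \textbf{ad-finite} if the adjoint action of $\g$ on it is locally finite.
If it is also finitely generated, it is a \textbf{Harish-Chandra bimodule}. It is then
finitely generated both as a left and as a right module.

For $\g$-modules $X$ and $Y$, let $\LL(X,Y)$ be the largest ad-finite sub-bimodule of
$\Hom_\C(X,Y)$. These spaces are closed under composition, and
\begin{equation}\label{E: Adjunction}
\Hom_\g(V,\LL(X,Y))\cong\Hom_\g(V\otimes X,Y)\cong\Hom_\g(X,V^*\otimes Y).
\end{equation}
Thus the elements of $\LL(X,Y)$ are exactly the \emph{components} $(f\otimes 1)\Phi$,
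with $f\in V^*$, of the $\g$-homomorphisms $\Phi\colon X\to V\otimes Y$, for varying $V$.

A \textbf{projective functor} is a direct summand of some $V\otimes-$, considered on the modules
with a locally finite action of $Z$. Its left adjoint is again a projective functor.

We use the following classical facts, for which see \cite{BG}, \cite{Jantzen} and,
for the last, \cite{GW}.
\begin{description}
\item[Schur's lemma.] A simple $\g$-module has only scalar endomorphisms, and so has a
central character.

\item[Multiplicity.] On the finitely generated modules of Gelfand--Kirillov dimension at most $d$,
there is an additive function $e_d$ with values in the natural numbers, which is positive
exactly on the modules of dimension $d$. If $X$ is such a module, then so is $V\otimes X$,
and $e_d(V\otimes X)=\dim V\cdot e_d(X)$.

\item[Finiteness.] There are only finitely many simple Harish-Chandra bimodules with given
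left and right central characters.

\item[The Bernstein--Gelfand theorem.] Each central character $\chi$ belongs to a Verma module
$\Delta$ which is projective in $\OO$. The functor $\LL(\Delta,-)$ is exact on $\OO$.
If $B$ is a Harish-Chandra bimodule with right central character $\chi$, then
$B\otimes_U\Delta$ lies in $\OO$, and $B\to\LL(\Delta,B\otimes_U\Delta)$ is an isomorphism.

\item[Duality in $\OO$.] Category $\OO$ has a contravariant self-equivalence which, up to
isomorphism, fixes the simple modules and commutes with projective functors.

\item[Goldie theory.] A prime Noetherian ring has a simple Artinian ring of fractions, and each
of its non-zero ideals contains a regular element. Finitely many torsion elements of a module
are killed by a common regular element. A finitely generated torsion-free module embeds
in a free module.
\end{description}

The next criterion is standard; we include the short proof.

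\begin{theorem}\label{S: Length}
Let $\m'$ and $\m$ be maximal ideals of $Z$. Let $B$ be an ad-finite bimodule, each element of
which is killed on the left by a power of $\m'$ and on the right by a power of $\m$.
If every $\Hom_\g(V,B)$ is finite-dimensional, then $B$ is a Harish-Chandra bimodule of finite length.
\end{theorem}

\begin{proof}
Every non-zero subquotient of $B$ has a simple subquotient, which is killed by $\m'$ on the left
and by $\m$ on the right. There are finitely many such simple bimodules, so some $V$ has a
non-zero map to each of them. The functor $\Hom_\g(V,-)$ is exact on ad-finite bimodules.
Hence the length of $B$ is at most $\dim\Hom_\g(V,B)$.
\end{proof}

\section{The Translation Pre-order}

\begin{definition}
For simple modules $L$ and $L'$, we write $L\rhd L'$ if $L'$ is a quotient of some $V\otimes L$.
We call $\rhd$ the \textbf{translation pre-order}.
\end{definition}

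By \eqref{E: Adjunction}, the relation $L\rhd L'$ is equivalent to $\LL(L,L')\neq 0$, and also to
$L$ being a submodule of some $V\otimes L'$. It therefore forces $L$ and $L'$ to have the same
Gelfand--Kirillov dimension.

\begin{definition}
Let $I'$ and $I$ be primitive ideals of $U$. A Harish-Chandra bimodule of finite length is
\textbf{pure of type $(I',I)$} if each of its non-zero sub-bimodules has left annihilator $I'$
and right annihilator $I$.
\end{definition}

The \emph{top} of a module is its quotient by the intersection of its maximal submodules.

\begin{theorem}\label{S: Pure}
Let $L$ and $L'$ be simple modules.
\begin{enumerate}
\item The top and the socle of $V\otimes L$ are semi-simple of finite length.
\item The bimodule $\LL(L,L')$ is pure of type $(\Ann L',\Ann L)$.
\end{enumerate}
\end{theorem}

\begin{proof}
All simple submodules and simple quotients of $V\otimes L$ have the same Gelfand--Kirillov
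dimension $d$ as $L$. So a semi-simple submodule or quotient has length at most
$e_d(V\otimes L)$. This gives the first claim.

It follows that $\Hom_\g(V\otimes L,L')$ is finite-dimensional, and so $\LL(L,L')$ has finite
length by Theorem~\ref{S: Length}. Let $B$ be a non-zero sub-bimodule. The images of its elements
span a non-zero submodule of $L'$, hence all of $L'$. Their common kernel is a proper submodule
of $L$, hence zero. The annihilators of $B$ are therefore as stated.
\end{proof}

\section{The Injective Hull}\label{A: Hull}

Fix a simple module $L$, and let $\iota\colon L\to J$ be its injective hull in the category of
all $\g$-modules. Put
$$
E=\LL(J,J) \qquad\text{and}\qquad C(X)=\LL(X,J).
$$
Then $E$ is a ring containing the image of $U$, and $C(X)$ is an $E$--$U$-bimodule.

Three observations follow from \eqref{E: Adjunction}. Each $V\otimes J$ is injective.
The contravariant functor $C$ is exact. If $C(X)=0$, then $C(V\otimes X)=0$ for all $V$.

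\begin{theorem}\label{S: Simple}
$C(L)$ is a Harish-Chandra bimodule. It is simple as an $E$--$U$-bimodule, and $C(L)=E\iota$.
\end{theorem}

\begin{proof}
Let $d$ be the Gelfand--Kirillov dimension of $L$. We show, by induction on $e_d(X)$, that
$$
\dim\Hom_\g(X,J)\leq e_d(X)
$$
for every subquotient $X$ of $V\otimes L$. We may assume that there is a non-zero map $X\to J$.
Its image contains $L$, so there are submodules $X_1\subseteq X_2\subseteq X$ with
$X_2/X_1\cong L$. Since $\Hom_\g(L,J)=\C$ and $e_d(L)\geq 1$, exactness gives
$$
\dim\Hom_\g(X,J)\leq e_d(X_1)+1+e_d(X/X_2)\leq e_d(X).
$$
In particular, $\Hom_\g(V,C(L))$ is finite-dimensional.

Let $\m$ be the annihilator of $L$ in $Z$. It kills $C(L)$ on the right. Every map
$L\to V\otimes J$ lands in $V\otimes J_0$ for some finitely generated submodule $J_0$ of $J$
containing $L$. Let $z\in\m$. As $J_0$ is Noetherian, the kernel and the image of $z^n$ on $J_0$
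meet trivially for large $n$. The kernel contains the essential submodule $L$, so $z^nJ_0=0$.
Thus each element of $C(L)$ is killed on the left by a power of $\m$, and
Theorem~\ref{S: Length} applies.

Now let $\Phi\colon L\to V\otimes J$ be a non-zero homomorphism. It is injective, because $L$ is
simple. So any homomorphism $\Psi\colon L\to V'\otimes J$ factors as $\Theta\Phi$, for some
$\Theta\colon V\otimes J\to V'\otimes J$. The matrix entries of $\Theta$ belong to $E$. Hence the
components of $\Phi$ generate $C(L)$ over $E$.

Taking $\Phi=\iota$ gives $C(L)=E\iota$. A non-zero $E$--$U$-sub-bimodule is stable under the
adjoint action, and so contains all components of some non-zero $\Phi$. It must therefore be
the whole of $C(L)$.
\end{proof}

\begin{definition}
The \textbf{hull ring} of $L$ is $R=E/\Ann_E C(L)$.
\end{definition}

\begin{theorem}\label{S: Prime}
The hull ring is prime and Noetherian on both sides, and $C(L)$ is a torsion-free $R$-module.
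\end{theorem}

\begin{proof}
If $\fa$ is a non-zero ideal of $R$, then $\fa C(L)=C(L)$ by Theorem~\ref{S: Simple}.
So a product of two non-zero ideals is non-zero, and $R$ is prime.

Let $c_1,\dots,c_n$ generate $C(L)$ as a right $U$-module. The map $r\mapsto(rc_1,\dots,rc_n)$
embeds $R$ in $C(L)^n$ as a left $U$-module, so $R$ is finitely generated over $U$ on the left.
It is ad-finite, being a quotient of $E$. Hence it is a Harish-Chandra bimodule, and is finitely
generated on the right as well. Thus $R$ is Noetherian.

The $R$-torsion submodule of $C(L)$ is stable under the right action of $U$, so it is either $0$
or $C(L)$. In the second case, a regular element of $R$ would kill all the $c_i$, and therefore
$C(L)$. This is impossible, since $R$ acts faithfully.
\end{proof}

\section{Symmetry}

\begin{theorem}\label{S: Symmetry}
The relation $\rhd$ is an equivalence relation on the simple $\g$-modules.
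\end{theorem}

\begin{proof}
Only symmetry is in question. Suppose that $L'$ is a simple quotient of $V\otimes L$, and keep
the notation of Section~\ref{A: Hull}. We must find a non-zero element of $\LL(L',L)$.

There are $\phi_1,\dots,\phi_n\in\LL(L,L')$ whose images span $L'$. The map
$c\mapsto(c\phi_1,\dots,c\phi_n)$ is an $E$-linear embedding of $C(L')$ in $C(L)^n$. So $C(L')$ is
a torsion-free $R$-module. Moreover, $L$ embeds in $V^*\otimes L'$, whence
$C(V^*\otimes L')\neq0$ and $C(L')\neq 0$. Every non-zero ideal of $R$ contains a regular element,
so $R$ acts faithfully on $C(L')$.

The cyclic torsion-free module $C(L)=R\iota$ embeds in a free module. Hence there is an
$R$-linear map $h\colon C(L)\to R$ with $h(\iota)\neq 0$. Choose $c\in C(L')$ such that
$$
\psi=h(\iota)c\in\LL(L',J)
$$
is non-zero. If $e\in E$ vanishes on $L$, then $e\psi=h(e\iota)c=0$. So $\psi$ takes its values in
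$$
\overline L=\{\,x\in J \mid e(x)=0 \text{ for all $e\in E$ with $e(L)=0$}\,\},
$$
which is a submodule of $J$ containing $L$.

We claim that $C(\overline L/L)=0$. Indeed, by exactness, an element of this space extends to
some $e\in E$ which vanishes on $L$. Such an $e$ vanishes on $\overline L$ by definition.

Suppose that $\psi$ were non-zero modulo $L$. Then the simple module $L'$ would embed in some
$V'\otimes(\overline L/L)$, and $C(L')$ would be a quotient of
$C(V'\otimes(\overline L/L))=0$. This is a contradiction. So $\psi$ is a non-zero element of
$\LL(L',L)$.
\end{proof}

\section{Goldie Localisation}

Let $I'$ and $I$ be primitive ideals, and let $Q'$ and $Q$ be the rings of fractions of $U/I'$
and $U/I$.

Consider a Harish-Chandra bimodule over $U/I'$ and $U/I$ which is torsion on one side. It is
finitely generated on the other, so it is killed by a regular element on the torsion side.
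It follows that a pure bimodule $B$ of type $(I',I)$ is torsion-free on both sides.

A regular element of $U/I'$ then acts injectively on $B\otimes_U Q$. This has finite length over
$Q$, so the action is bijective. The same holds with the sides exchanged, and therefore
$$
B\otimes_U Q\cong Q'\otimes_U B\otimes_U Q\cong Q'\otimes_U B.
$$

\begin{definition}
This $Q'$--$Q$-bimodule is the \textbf{localisation} $\wt B$ of the pure bimodule $B$.
\end{definition}

Every element of $\wt B$ is both a left and a right fraction with numerator in $B$.
In particular, if $B$ is simple, then so is $\wt B$.

We now state the result of Losev that we need. The associated variety of a primitive ideal is the
closure of a nilpotent orbit $\mathbf O$, see \cite{Variety}. The associated variety of a
Harish-Chandra bimodule equals that of either of its annihilators. Let $\mathcal H$ be the category
of Harish-Chandra bimodules whose variety lies in $\overline{\mathbf O}$, and let
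$\partial\mathcal H$ consist of those whose variety lies in the boundary. Let $W$ be the finite
$W$-algebra of $\mathbf O$. It carries a rational action of a reductive group $\Gamma$, the
centraliser of an $\mathfrak{sl}_2$-triple in the simply connected group of $\g$.
By Theorems 1.2.2 and 1.3.1 of \cite{Losev} (see also \cite{LO}):
\begin{enumerate}
\item There is an exact monoidal functor $B\mapsto B_\dagger$ from Harish-Chandra bimodules to
$\Gamma$-equivariant $W$-bimodules, with $U_\dagger=W$.
\item It induces a fully faithful functor from $\mathcal H/\partial\mathcal H$ to the
finite-dimensional $\Gamma$-equivariant $W$-bimodules.
\item If $I$ is primitive with variety $\overline{\mathbf O}$, then $W/I_\dagger$ is a semi-simple
algebra.
\end{enumerate}
The following is a restatement in the form that we shall use.

\begin{theorem}\label{S: Semisimple}
If $B$ is pure, then $B$ and $\Soc B$ have the same localisation. In particular, $\wt B$ is a
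semi-simple $Q'$--$Q$-bimodule.
\end{theorem}

\begin{proof}
Assume $B\neq0$. The ideals $I$ and $I'$, and all non-zero sub-bimodules of $B$, have the same
variety $\overline{\mathbf O}$. Now $B_\dagger$ is a bimodule over the semi-simple algebras
$W/I'_\dagger$ and $W/I_\dagger$, and $\Gamma$ is reductive. So every equivariant sub-bimodule of
$B_\dagger$ has an equivariant complement.

Hence $\Soc B$ has a complement in $B$ in the category $\mathcal H/\partial\mathcal H$.
It is represented by a sub-bimodule $B'$ with $B'\cap\Soc B\in\partial\mathcal H$. Purity forces
this intersection to vanish, and then $B'=0$, since $B$ has finite length. Thus $B/\Soc B$ lies
in $\partial\mathcal H$. Its right annihilator strictly contains $I$, so it is killed by
$-\otimes_UQ$.
\end{proof}

From now on, $L$ and $L'$ are simple modules with annihilators $I$ and $I'$. For the bimodule
$\LL(L,L')$, localisation loses no information.

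\begin{theorem}\label{S: Saturated}
$M=\LL(L,L')$ is the largest ad-finite $U$-sub-bimodule of $\wt M$.
\end{theorem}

\begin{proof}
It is enough to show that a Harish-Chandra bimodule $B$ with $M\subseteq B\subseteq\wt M$ equals
$M$. The quotient $B/M$ is torsion on both sides. So there are ideals $\fa\supsetneq I'$ and
$\fb\supsetneq I$ of $U$ with $\fa B\subseteq M$ and $B\fb\subseteq M$. We have $L=\fb L$.
For $x\in B$, define $\hat x\colon L\to L'$ by
$$
\hat x\Bigl(\sum_i b_iv_i\Bigr)=\sum_i(xb_i)(v_i) \qquad (b_i\in\fb,\ v_i\in L).
$$
This is well defined. For suppose that $\sum_i b_iv_i=0$. Any $a\in\fa$ then sends the right-hand
side to $(ax)(\sum_i b_iv_i)=0$, and $\fa$ kills no non-zero vector of $L'$.

The map $x\mapsto\hat x$ is a bimodule homomorphism, so its image is ad-finite and lies in $M$.
It is the identity on $M$. It is also injective, since each non-zero element of $B$ has a
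non-zero right multiple in $M$. Hence $B=M$.
\end{proof}

\section{Duality}

Put $A=\LL(L,L)$. This ring contains $U/I$, and it is prime, since it acts faithfully and simply
on $L$. By the previous section, the regular elements of $U/I$ form a two-sided Ore set of regular
elements in $A$, and $\wt A$ is the corresponding ring of fractions. It is prime and finitely
generated over $Q$ on each side. So it is simple Artinian.

\begin{theorem}\label{S: Ideals}
A one-sided ideal of $\wt A$ which is also a $Q$--$Q$-sub-bimodule is either $0$ or $\wt A$.
\end{theorem}

\begin{proof}
Let $P$ be a non-zero left ideal of this kind; right ideals are treated in the same way.
Write the endomorphisms of $P$ on the right. Right multiplication gives a ring homomorphism
$Q\to\End_{\wt A}(P)$, and also a homomorphism of $Q$--$Q$-bimodules
$$
P\to\End_{\wt A}(P).
$$
The latter is surjective, because $P$ is a direct summand of the left module $\wt A$. It splits,
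because the bimodule $P\subseteq\wt A$ is semi-simple by Theorem~\ref{S: Semisimple}.

So the identity of $P$ lifts to a non-zero element $p\in P$ which commutes with $Q$.
This element is invariant under the adjoint action, and therefore lies in $A$ by
Theorem~\ref{S: Saturated}. It is thus a $\g$-endomorphism of $L$, that is, a non-zero scalar.
Hence $P=\wt A$.
\end{proof}

\begin{theorem}\label{S: Duality}
Let $M=\LL(L,L')$ and $N=\LL(L',L)$. Then
$$
\wt N\cong\Hom_Q(\wt M,Q)
$$
as $Q$--$Q'$-bimodules, where $\Hom_Q$ denotes homomorphisms of right modules.
\end{theorem}

\begin{proof}
By Theorem~\ref{S: Symmetry}, the bimodules $M$ and $N$ vanish together. Assume that both are
non-zero. Composition $N\otimes_UM\to A$ localises to a homomorphism of $\wt A$-bimodules
$$
\wt N\otimes_{Q'}\wt M\to\wt A.
$$
By Theorem~\ref{S: Semisimple}, there is a projection of $Q$--$Q$-bimodules
$\epsilon\colon\wt A\to Q$. We show that the pairing $\langle n,m\rangle=\epsilon(nm)$ is
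non-degenerate.

Let $N_0\subseteq\wt N$ be its left kernel. Then $N_0\wt M$ is a right ideal of $\wt A$, stable
under $Q$ on the left and contained in $\Ker\epsilon$. By Theorem~\ref{S: Ideals}, it is zero.
The images of the elements of $M$ span $L'$, so $N_0\cap N=0$, and therefore $N_0=0$.

Let $M_0\subseteq\wt M$ be the right kernel. In the same way, $\wt NM_0=0$. The elements of $N$
have zero common kernel in $L'$, so $M_0\cap M=0$, and therefore $M_0=0$.

Thus $\wt N$ embeds in $\Hom_Q(\wt M,Q)$ as a sub-bimodule whose elements have zero common
kernel. Since $\wt M$ is finitely generated over the semi-simple ring $Q$, the embedding is
surjective.
\end{proof}

\section{Highest Weight Models}

The bimodule $U/I\subseteq\LL(L,L)$ has finite length. As $U/I$ is prime, it has a unique minimal
non-zero ideal $D$.

Let $\Delta$ be a projective Verma module with the central character of $I$. For a simple
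Harish-Chandra bimodule $B$ with right annihilator $I$, choose a simple quotient $L_B$ of the
non-zero module $B\otimes_U\Delta$. By the Bernstein--Gelfand theorem, the natural map
$B\to\LL(\Delta,L_B)$ is surjective. It is also non-zero, so
\begin{equation}\label{E: BG}
B\cong\LL(\Delta,L_B).
\end{equation}
In particular, the annihilator of the highest weight module $L_B$ is the left annihilator of $B$.

\begin{definition}
We call $L_D$ the \textbf{Duflo module} of $I$ (compare \cite{Duflo}). Its annihilator is $I$.
\end{definition}

The next statement belongs to the circle of ideas in \cite{Kostant}. We give a direct proof.

\begin{theorem}\label{S: Duflo}
Let $B$ be a simple Harish-Chandra bimodule with left annihilator $I'$ and right annihilator $I$.
Then $\LL(L_D,L_B)$ and $B$ have isomorphic localisations.
\end{theorem}

\begin{proof}
Put $M=\LL(L_D,L_B)$. We first show that $M\neq0$. Since $BD=B$, there are surjections
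$$
B\otimes_UD\otimes_U\Delta\to B\otimes_U\Delta\to L_B.
$$
Let $K$ be the kernel of $D\otimes_U\Delta\to L_D$. By \eqref{E: BG} and the Bernstein--Gelfand
theorem, $\LL(\Delta,K)=0$. Now $B\otimes_UK$ is a quotient of some $V\otimes K$, so it too is
killed by the exact functor $\LL(\Delta,-)$. It therefore has no non-zero map to $L_B$.
Hence the displayed composite factors through $B\otimes_UL_D$. This gives a non-zero bimodule
map $B\to M$.

Next, composition of maps and \eqref{E: BG} define a bimodule homomorphism $M\otimes_UD\to B$.
Since $D\otimes_UQ=Q$, it induces $\mu\colon\wt M\to\wt B$. Suppose that $m\in M\cap\Ker\mu$.
As $B$ is torsion-free, $m$ composes to zero with every element of $\LL(\Delta,L_D)$. The images
of these elements span $L_D$, so $m=0$. Thus $\mu$ is injective. It is bijective, because
$\wt B$ is simple and $\wt M\neq0$.
\end{proof}

\begin{theorem}\label{S: Model}
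Let $L$ and $L'$ be simple modules, and let $L_0$ be the Duflo module of $\Ann L$. There are
simple highest weight modules $L_1,\dots,L_r$, with $r\geq0$, all with annihilator $\Ann L'$,
and bimodule isomorphisms
$$
\LL(L,L')\cong\bigoplus_{j=1}^r\LL(L_0,L_j)
\qquad\text{and}\qquad
\LL(L',L)\cong\bigoplus_{j=1}^r\LL(L_j,L_0).
$$
\end{theorem}

\begin{proof}
Write $\Soc\LL(L,L')=B_1\oplus\dots\oplus B_r$ with each $B_j$ simple, and put $L_j=L_{B_j}$.
By Theorems~\ref{S: Semisimple} and~\ref{S: Duflo}, the two sides of the first formula have
isomorphic localisations. Apply $\Hom_Q(-,Q)$, and use Theorem~\ref{S: Duality} for the pair
$(L,L')$ and for each pair $(L_0,L_j)$. This shows that the two sides of the second formula have
isomorphic localisations as well. By Theorem~\ref{S: Saturated}, passing to the ad-finite parts
gives both formulae.
\end{proof}

\begin{theorem}\label{S: Main}
For every simple $\g$-module $L$ and every projective functor $\theta$, the top of
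$\theta L$ is isomorphic to its socle. In particular,
$\Top(V\otimes L)\cong\Soc(V\otimes L)$ for every finite-dimensional $V$.
\end{theorem}

\begin{proof}
Both modules are semi-simple of finite length by Theorem~\ref{S: Pure}. So it is enough to prove
that
$$
\dim\Hom_\g(\theta L,L')=\dim\Hom_\g(L',\theta L)
$$
for every simple $L'$. Let $\theta'$ be the left adjoint of $\theta$. If $X$ is killed by
$I=\Ann L$, then $\theta X\cong\theta(U/I)\otimes_UX$. The analogous formula holds for
$\theta'Y$, when $Y$ is killed by $I'=\Ann L'$. Hence
\begin{align*}
\Hom_\g(\theta X,Y)&\cong\Hom_{U\text{--}U}\bigl(\theta(U/I),\LL(X,Y)\bigr),\\
\Hom_\g(Y,\theta X)&\cong\Hom_{U\text{--}U}\bigl(\theta'(U/I'),\LL(Y,X)\bigr).
\end{align*}
Together with Theorem~\ref{S: Model}, this gives
\begin{align*}
\Hom_\g(\theta L,L')&\cong\bigoplus_{j=1}^r\Hom_\g(\theta L_0,L_j),\\
\Hom_\g(L',\theta L)&\cong\bigoplus_{j=1}^r\Hom_\g(L_j,\theta L_0).
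\end{align*}
The modules $\theta L_0$ and $L_j$ are fixed by the duality of $\OO$. So the two sums have the
same dimension, term by term.
\end{proof}

Thus the module which reverses the relation $\rhd$ can be named. If $L'$ is a simple quotient of
$V\otimes L$, then $L$ is a quotient of $V^*\otimes L'$, and it occurs in the top with the same
multiplicity.

\section{Examples}

Three examples indicate the limits of the theorems.

\begin{example}
Let $\g=\mathfrak{sl}_2$, let $V$ be the natural module, and write $L(n)$ for the simple module of
highest weight $n$. Then $V\otimes L(-1)$ is uniserial, with layers $L(-2)$, $L(0)$, $L(-2)$.
In the other direction,
$$
V\otimes L(-2)\cong L(-1)\oplus L(-3).
$$
The middle layer $L(0)$ is finite-dimensional, so $L(-1)$ occurs in none of its translates.
Hence the word ``quotient'' in the definition of $\rhd$ cannot be replaced by ``subquotient''.
\end{example}

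\begin{example}
For $\g=\mathfrak{sl}_2\times\mathfrak{sl}_2$, Stafford \cite{Stafford} constructed a simple
module $L$ and a finite-dimensional $V$ such that $V\otimes L$ has infinite length. This $L$ is
not holonomic, and no module in $\OO$ has the same submodule lattice as $V\otimes L$.
By Theorems~\ref{S: Model} and~\ref{S: Main}, its top and socle nevertheless agree, and their
multiplicities are sums of multiplicities computed in $\OO$.
\end{example}

\begin{example}\label{X: Borel}
Let the finite-dimensional $\mathfrak{sl}_2$-modules act, by restriction and tensor product, on the
finite-dimensional modules over the upper triangular Borel subalgebra. The acting category is
semi-simple, each functor $V\otimes-$ is exact with $V^*\otimes-$ as its adjoint on both sides,
and all modules have finite length.

The simple modules are the characters $\C_\lambda$. If $V$ is simple of highest weight $n$, then
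$V\otimes\C_\lambda$ has top $\C_{\lambda-n}$ and socle $\C_{\lambda+n}$. So the analogues of
Theorems~\ref{S: Symmetry} and~\ref{S: Main} both fail for this action.
\end{example}

\end{document}
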